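\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Erw}{\mathbb{E}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Mis}{\mathsf{Mis}}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\cstar}{c_{\mathrm{sc}}}
\newcommand{\VOTE}{\texttt{VOTE}}
\newcommand{\SPOT}{\texttt{SPOT}}
\newcommand{\phase}[2]{\begin{center}\fbox{\parbox{0.92\linewidth}{%
\textbf{\VOTE, phase #1.} #2}}\end{center}}

\title{Threshold Group Testing without Spatial Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

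\begin{document}
\maketitle

\begin{abstract}
In threshold group testing, a pool of items tests positive when it holds at
least $t$ defectives. Coja-Oghlan, van der Hofstad, Krieg, M\"uller, Riddlesden
and Scheftelowitsch proved that $n^\theta$ defectives among $n$ items can be
found in polynomial time from a number of non-adaptive tests that matches the
lower bound for constant-column designs. We give a short proof of their theorem,
for all $t$ and $\theta$, that does not use spatial coupling. Our design consists
of independent layers, each of which hashes the items into blocks with a constant
number of tests. The blocks are decoded separately by exhaustive search, the
layers vote, and one cleaning pass removes the remaining errors. No item enters a
test twice, and decoding takes time $O(n\log n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that $k$ out of $n$ items are defective and that we may test pools of
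items in order to find them. In the model of Dorfman \cite{Dorfman}, a test
reports whether its pool holds any defective; see \cite{AJS} for a survey. In
\emph{threshold group testing}, studied by Damaschke \cite{Damaschke}, it reports
whether the pool holds at least $t$ defectives.

For constant $t$ and $k=n^\theta$, the best known bound on the number of
non-adaptive tests is due to Coja-Oghlan, van der Hofstad, Krieg, M\"uller,
Riddlesden and Scheftelowitsch \cite{source}. They attain it with an efficient
algorithm, \SPOT, on a spatially coupled design. This article derives the same
bound from independent repetitions of a design of constant size.

\subsection{Main Result}

Fix $\theta\in(0,1)$ and an integer $t\geq1$. Let $V$ be a set of $n$ items and
let $k=\lfloor n^\theta\rfloor$ be known. The ground truth
$\sigma\in\{0,1\}^V$ has Hamming weight $k$, and splits $V$ into the defective
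items $V_1$ and the non-defective items $V_0$. A test design $G$ is a list of $m$
pools. The vector $\hat\sigma_G\in\{0,1\}^m$ records which of them contain at
least $t$ defectives.

Logarithms are natural, $H$ is the binary entropy function, and
$P_i(d)=\pr(\Po(d)=i)$. For $d>0$ put
\[
 h(d)=H\bigl(\pr(\Po(d)\leq t-1)\bigr),\qquad
 g(d)=-d\log\bigl(1-P_{t-1}(d)\bigr).
\]
The number of tests in \cite{source} is
\begin{equation}\label{eq:msc}
 \msc(n,\theta,t)=\cstar\,k\log(n/k),\qquad
 \cstar=\inf_{d>0}\max\Bigl\{\frac1{h(d)},\ \frac{\theta}{(1-\theta)g(d)}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix $0<\theta<1$, $\eps>0$ and an integer $t\geq1$. For all sufficiently large
$n$ there are a randomised test design $G$ with $m\leq(1+\eps)\msc(n,\theta,t)$
tests and a deterministic polynomial-time algorithm \VOTE\ such that
\[
 \pr\bigl[\VOTE(G,\hat\sigma_G)=\sigma\bigr]=1-o(1)\qquad\text{as }n\to\infty,
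\]
uniformly over all $\sigma$ of weight $k$. The pools contain no repeated items,
and the running time is $O(n\log n)$.
\end{theorem}

Averaging over $\sigma$ gives \cite[Theorem~1.1]{source}. From now on $\sigma$ is
fixed, and `w.h.p.' means with probability $1-o(1)$ as $n\to\infty$.

The idea is that exhaustive search extracts nearly all the information in a set
of tests, and is cheap on instances of constant size. We hash the items into
blocks with about $K$ defectives and $KD$ tests each, where $K$ and $D$ are large
constants. We also give each item one of roughly $\eul^{hD}$ colours. Items with
the same block and colour join the same tests, so each block is an instance of
constant size whose unknowns are colours. Solving it yields a short list of
colours. A defective item is likely to have its colour on the list, while a
non-defective item does so with probability about $\eul^{-hD}$. Hence $R$
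independent repetitions leave $o(k)$ errors once $hDR>\log(n/k)$. These errors can
be repaired if every defective is decisive for enough tests, which is the case
once $gDR>\log k$. As $m\approx kDR$, these are the two conditions in
\eqref{eq:msc}.

By comparison, the proof in \cite{source} arranges the items in a ring of
compartments, decodes a seed with a separate algorithm, and then proceeds around
the ring. It solves a large deviations problem for $\Theta(\log\log n)$ statistics
per item, evaluates the resulting Poisson integral, and controls the spread of
errors by induction with an expansion lemma from \cite{noisy}. It ends with
$\lceil\log n\rceil$ cleaning iterations. Here no block uses the result of any
other, so there is no seed, no induction and no expansion lemma, and one cleaning
pass suffices. The proof consists of one random coding estimate, union bounds, and
an elementary inequality for Poisson probabilities. The price is that the hidden
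constants are enormous, so \VOTE\ is not a practical replacement for \SPOT.

\subsection{Previous work}

\paragraph{Sharp constants.}
For $t=1$, Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{optimal} showed
that $\msc$ is the optimal number of tests and attained it in polynomial time.
For general $t$, van der Hofstad, M\"uller and Riddlesden \cite{HMR} proved that
constant-column designs need $(1-o(1))\msc$ tests. They also proved a matching
information-theoretic upper bound, which for $t\geq3$ rests on an analytic
conjecture. Neither \cite{source} nor this article needs that conjecture. Tran,
McMorrow and Scarlett \cite{TMS} give a lower bound for a wider class of designs.
As far as we know, all earlier polynomial-time algorithms that reach $\msc$ for
every $\theta$ use spatial coupling, even when $t=1$.

\paragraph{Origins of the method.}
Combining a small, exhaustively decoded inner code with an outer code is Forney's
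concatenation \cite{Forney}. Concatenated test designs go back to Kautz and
Singleton \cite{KS}, and Indyk, Ngo and Rudra \cite{INR} decode the inner design
to a list. Our vote is an error-tolerant query to a Bloom filter \cite{Bloom}.
The designs closest to ours hash the items into batches of tests: GROTESQUE
\cite{CJBJ}, SAFFRON \cite{SAFFRON}, and in particular the Gacha scheme of
Guruswami and Wang \cite{GW}, in which a batch carries only part of the identity
of an item. These schemes decode batches with one or two defectives and aim at the
order of magnitude of $m$. We reach the constant $\cstar$ by decoding many
defectives per block jointly.

Our analysis of a block uses Gallager's method \cite{Gallager} with a union bound
over overlaps, as is standard in group testing \cite{Malyutov,AS,SC}. The entropy
inequality within Lemma~\ref{lem:entropy} is also standard (compare \cite{Han}).
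Cleaning by means of pivotal tests is taken from \cite{optimal,source}; we analyse
it with the familiar device of leaving out part of the sample. Our contribution is
to show that these tools together attain $\msc$. The only results we quote, beyond
basic properties of entropy, are the classical facts in Appendix~\ref{app:tools}.

\subsection{Independent Layers}

\subsubsection{Parameters}
Two defectives may share a block and a colour, and hence all their tests in that
block. The following lemma, proved in Appendix~\ref{app:d}, will show that this is
rare enough to be harmless. For $0\leq u\leq t$ let
$g_u(d)=-d\log(1-P_{t-1-u}(d))$, so that $g_0=g$ and $g_t=0$.

\begin{lemma}\label{lem:d}
The infimum in \eqref{eq:msc} is attained at a value $d$ for which
$g_u(d)+u\,h(d)\geq g(d)$ for all $u\in\{0,\dots,t\}$.
\end{lemma}

Fix this $d$ and write $h,g,g_u$ for the values at $d$. Fix a rational $\eta>0$
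with $(1-6\eta)(1+\eps)>1$. Let $D$ be a sufficiently large integer, depending
only on $\theta,t,\eta$, and define the constants
\[
 K=D^4,\qquad M=KD,\qquad p=d/K,\qquad N=\bigl\lceil\eul^{(1-\eta)hD}\bigr\rceil .
\]
The only parameters that grow with $n$ are
\[
 B=\lceil k/K\rceil,\qquad
 R=\Bigl\lfloor\frac{(1+\eps)\msc}{BM+N}\Bigr\rfloor=\Theta(\log n).
\]
Since $DR\sim(1+\eps)\cstar\log(n/k)$, we have $hDR\geq(1+\eps-o(1))\log(n/k)$
and $gDR\geq(1+\eps-o(1))\log k$. We take $D$ so large that
$\log2\leq\eta D\min\{g,h\}$. Then the choice of $\eta$ gives
\begin{equation}\label{eq:budget}
 2^R\eul^{-(1-5\eta)hDR}=o(k/n),\qquad 2^R\eul^{-(1-5\eta)gDR}=o(1/k).
\end{equation}

\subsubsection{Construction of the Pooling Scheme}
Call a random subset of $[M]=\{1,\dots,M\}$ \emph{free} if it contains each
element independently with probability $p$. The design has $R$ independent
\emph{layers}. A layer has $B$ \emph{blocks}, each with $M$ tests numbered by
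$[M]$. It is drawn as follows, all choices being independent.
\begin{enumerate}
\item Each \emph{colour} $c\in[N]$ receives a \emph{codeword} $C_c\subseteq[M]$,
which is a free set conditioned on having at least $dD-D^{2/3}$ elements.
\item Each item picks a uniformly random block and a uniformly random colour $c$.
It joins those tests of its block whose numbers lie in $C_c$.
\end{enumerate}

\begin{remark}
The algorithm uses the blocks, colours and codewords. So that it can read them off
$G$, we add to each layer the $N$ colour classes as pools, and ignore their
outcomes. Then $G$ shows the block and colour of every item, and the codeword of
every colour that is used. All colours are used in all layers except with
probability at most $RN(1-1/N)^n=o(1)$. We may therefore analyse the algorithm as
if it were given these data, and `test' will mean a test of a block. In total there
are $m=R(BM+N)\leq(1+\eps)\msc$ pools.
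\end{remark}

\subsection{Decoding the Blocks (Exhaustive Search)}

A set $S'\subseteq[N]$ of colours \emph{explains} a block if the positive tests of
the block are exactly those whose numbers lie in at least $t$ of the codewords
$C_c$, $c\in S'$.

\phase{1}{For each block of each layer and each $j\leq2K$, select the
lexicographically first set of $j$ colours that explains the block, if there is
one. The \emph{list} of the block is the union of its selected sets.}

A layer \emph{accepts} an item if the colour of the item is on the list of its
block. Otherwise it \emph{rejects} the item.

\begin{proposition}\label{prop:block}
For $D$ large enough and $k\geq K^2$, a layer accepts a given non-defective item
with probability at most $\eul^{-(1-2\eta)hD}$, and rejects a given defective item
with probability at most $\eta/2$.
\end{proposition}

We prove this in Section~\ref{sec:block}.

\subsection{Approximate Recovery}

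The second phase is a vote among the layers.

\phase{2}{For each item $x$, count the number $v_x$ of layers that reject $x$. Put
$A=\{x\in V: v_x\leq2\eta R\}$.}

The set $\Mis=A\,\triangle\,V_1$ of misclassified items is contained in
\[
 E=\{x\in V_1:v_x>\eta R\}\cup\{x\in V_0:v_x\leq3\eta R\},
\]
which also includes the items whose vote was close. We bound this larger set in
Section~\ref{sec:approx}.

\begin{proposition}\label{prop:approx}
We have $\Erw|E|=o(k)$.
\end{proposition}

\subsection{Cleaning Phase}

A layer \emph{needs} the item $x$ if it has a positive test that contains $x$ and
fewer than $t$ items of $A\setminus\{x\}$.

\phase{3}{Declare an item defective if and only if more than $\eta R$ layers need
it.}

\begin{proposition}\label{prop:clean}
W.h.p.\ the output of phase~3 equals $\sigma$.
\end{proposition}

The proof is in Section~\ref{sec:clean}. Phase~1 consists of $RB=O(k\log n)$
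searches of constant size. Phases~2 and~3 take a constant number of passes over
the $O(n\log n)$ incidences between items and tests. Thus
Proposition~\ref{prop:clean} implies Theorem~\ref{thm:main}.

\section{Proof of Proposition \ref{prop:block} (Exhaustive Search)}\label{sec:block}

This section concerns one layer. Asymptotic notation here refers to $D\to\infty$,
uniformly in $n$ and $k\geq K^2$. Put
\[
 \beta=4K^2/N=\eul^{-(1-\eta)hD+o(D)}.
\]

\begin{lemma}\label{lem:basic}
Fix $x\in V_1$. Let $j$ be the number of defectives in the block of $x$, including
$x$, and let $S$ be the set of their colours.
\begin{enumerate}
\item[(a)] $\pr(|j-K|>D^3)\leq\eul^{-\Omega(D^2)}$.
\item[(b)] Given any value $j\leq2K$, we have $\pr(j-|S|\geq i\mid j)\leq\beta^i$
for every integer $i\geq0$.
\item[(c)] The expectation of a non-negative function of at most $2K$ given
codewords is at most twice its expectation for independent free codewords.
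\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variable $j-1\sim\Bin(k-1,1/B)$ has its mean in $[K-1,K]$, because
$k\geq K^2$. Apply the Chernoff bound \eqref{eq:chernoff}.

(b) Reveal the $j$ colours one by one. Each repeats an earlier colour with
conditional probability at most $j/N$. So $i$ repeats occur with probability at
most $\binom ji(j/N)^i\leq\beta^i$.

(c) The size of a free set is binomial with mean $dD$. By \eqref{eq:chernoff}, the
probability that one of $2K$ free sets has fewer than $dD-D^{2/3}$ elements is at
most $2K\eul^{-\Omega(D^{1/3})}\leq1/2$. So the codewords are free sets
conditioned on an event of probability at least $1/2$.
\end{proof}

The next lemma expresses that any fraction of the defectives accounts for at least
that fraction of the entropy of a test. We write $\Ent$ for Shannon entropy.

\begin{lemma}\label{lem:entropy}
Let $\xi_1,\dots,\xi_j$ be i.i.d.\ Bernoulli variables, let
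$Y=\mathbf 1\{\xi_1+\dots+\xi_j\geq t\}$, and let $0\leq w\leq j$. Put
$q(y)=\pr(Y=y\mid\xi_1,\dots,\xi_{j-w})$ and $Q=q(Y)$. Then for all $\lambda>0$,
\[
 \Erw\bigl[Q^\lambda\bigr]\leq\exp\Bigl(-\lambda\frac wj\Ent(Y)+\lambda^2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $I_i=\Ent(Y\mid\xi_{<i})-\Ent(Y\mid\xi_{\leq i})$ be the mutual information of
$Y$ and $\xi_i$ given $\xi_{<i}$. By independence and then symmetry,
\[
 I_i=\Ent(\xi_i)-\Ent(\xi_i\mid Y,\xi_{<i})=\Ent(\xi_j)-\Ent(\xi_j\mid Y,\xi_{<i}).
\]
Conditioning reduces entropy, so $I_1\leq\dots\leq I_j$. These numbers sum to
$\Ent(Y)$, and the last $w$ of them sum to
$\Ent(Y\mid\xi_{\leq j-w})=\Erw[-\log Q]$. Hence
$\Erw[-\log Q]\geq(w/j)\Ent(Y)$. As $Y$ takes two values,
$\Erw[\log^2Q]\leq2\max_{0<z\leq1}z\log^2z=8/\eul^2<2$. Now apply
$\eul^{-z}\leq1-z+z^2/2$ with $z=-\lambda\log Q\geq0$, take expectations, and use
$1+y\leq\eul^y$.
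\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
A list has at most $4K^2$ colours, and the lists are independent of the block and
colour of a non-defective item. Such an item is therefore accepted with
probability at most $\beta\leq\eul^{-(1-2\eta)hD}$.

Now let $x\in V_1$. By Lemma~\ref{lem:basic}(a) and (b), with probability $1-o(1)$
we have $|j-K|\leq D^3$ and $|S|=j$. Condition on such $j$ and $S$. We claim that,
with probability $1-o(1)$,
\begin{equation}\label{eq:claim}
 \text{every set $S'$ of $j$ colours that explains the block of $x$ has }
 |S\setminus S'|<\eta j/4 .
\end{equation}

Fix $T\subseteq S$ with $w=j-|T|\geq\eta j/4$. Let $\mathcal B_T$ be the event that
the block is explained by some $S'$ of size $j$ with $S'\cap S=T$. Expose the
codewords of $S$, which determine the outcomes in the block. For $a\in[M]$, let
$Q_a$ be the probability that test $a$ keeps its outcome when the codewords of
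$S\setminus T$ are replaced by $w$ new free sets. There are at most $N^w$
candidates $S'$. By Lemma~\ref{lem:basic}(c), applied to the codewords of
$S'\setminus T$, each of them explains the block with probability at most
$2\prod_aQ_a$. So for $0<\lambda\leq1$,
\[
 \pr\bigl(\mathcal B_T\mid(C_c)_{c\in S}\bigr)
 \leq\min\Bigl\{1,\,2N^w\prod_{a=1}^MQ_a\Bigr\}
 \leq2N^{\lambda w}\prod_{a=1}^MQ_a^\lambda .
\]
If the codewords of $S$ were free, then $Q_1,\dots,Q_M$ would be independent copies
of the variable $Q$ of Lemma~\ref{lem:entropy}, with Bernoulli parameter $p$.
Lemma~\ref{lem:basic}(c) therefore gives
\[
 \pr(\mathcal B_T)\leq
 4\exp\Bigl(\lambda\frac wj\bigl(j\log N-M\,\Ent(Y)\bigr)+\lambda^2M\Bigr).
\]
Here $j\log N=(1-\eta)hM+o(M)$. Moreover $\Ent(Y)=h+o(1)$, because $jp\to d$. We
choose $\lambda=\eta^2h/8$ and use $w/j\geq\eta/4$ to obtain
\[
 \pr(\mathcal B_T)\leq\exp\bigl(-\lambda\eta^2hM/4+\lambda^2M+o(M)\bigr)
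 =\eul^{-\lambda^2M+o(M)}.
\]
There are at most $2^j=\eul^{o(M)}$ sets $T$, so \eqref{eq:claim} follows.

Since $S$ explains the block, phase~1 selects some set $S'$ of size $j$. This set
is determined by $S$ and the codewords. Given these, the colour of $x$ is uniform
on $S$. By \eqref{eq:claim}, $x$ is rejected with probability at most
$\eta/4+o(1)\leq\eta/2$.
\end{proof}

\section{Proof of Proposition \ref{prop:approx} (Approximate Recovery)}\label{sec:approx}

Now $D$ is fixed and $n\to\infty$. We apply Proposition~\ref{prop:block} to the $R$
independent layers. For $x\in V_1$, the count $v_x$ is stochastically dominated by
$\Bin(R,\eta/2)$, so $\pr(x\in E)\leq2\eul^{-\eta R/6}=o(1)$ by
\eqref{eq:chernoff}. An item $x\in V_0$ lies in $E$ only if at least $(1-3\eta)R$
layers accept it. By \eqref{eq:union} and \eqref{eq:budget}, this has probability
at most
\[
 2^R\eul^{-(1-2\eta)(1-3\eta)hDR}\leq2^R\eul^{-(1-5\eta)hDR}=o(k/n).
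\]
Summing over all items gives $\Erw|E|=o(k)$. \qed

\section{Proof of Proposition \ref{prop:clean} (Cleaning Phase)}\label{sec:clean}

A test is \emph{pivotal} for $x\in V_1$ if it contains $x$ and exactly $t-1$ other
defectives.

\begin{lemma}[Pivotal tests]\label{lem:pivotal}
W.h.p.\ every defective item has a pivotal test in more than $3\eta R$ layers.
\end{lemma}

\begin{proof}
Fix $x\in V_1$, and let $\rho$ be the probability that a given layer has no pivotal
test for $x$. It suffices to show that, for $D$ large enough,
\begin{equation}\label{eq:rho}
 \rho\leq\eul^{-(1-2\eta)gD}.
\end{equation}
Indeed, by \eqref{eq:union} and \eqref{eq:budget}, the probability that there are
at least $(1-3\eta)R$ such layers is then at most
$2^R\eul^{-(1-5\eta)gDR}=o(1/k)$, and we can sum over $x$.

To prove \eqref{eq:rho} we use the notation and the asymptotics $D\to\infty$ of
Section~\ref{sec:block}. By Lemma~\ref{lem:basic}(a) and (b), we have
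$|j-K|\leq D^3$ and $j-|S|\leq D$ except with probability $\eul^{-\Omega(D^2)}$.
Condition on a choice of blocks and colours with these properties, and on the
codeword of the colour $c$ of $x$. Let $u$ be the number of other defectives in the
block with colour $c$, capped at $t$.

Suppose that $u<t$. At least $j-2D-1$ colours in $S\setminus\{c\}$ belong to
exactly one defective of the block. A test containing $x$ is pivotal if it lies in
the codewords of exactly $t-1-u$ of these colours and of no other colour in
$S\setminus\{c\}$. If the codewords of $S\setminus\{c\}$ were free, this would
happen independently for the tests containing $x$, each time with probability at
least
\[
 \binom{j-2D-1}{t-1-u}p^{t-1-u}(1-p)^j=P_{t-1-u}(d)+o(1).
\]
By Lemma~\ref{lem:basic}(c), the conditional probability that $x$ has no pivotal
test is thus at most
\[
 2\bigl(1-P_{t-1-u}(d)+o(1)\bigr)^{dD-D^{2/3}}=\eul^{-g_uD+o(D)}.
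\]
The last expression is also an upper bound when $u=t$, because $g_t=0$.

The value $u$ can occur only if $j-|S|\geq u$. Hence Lemma~\ref{lem:basic}(b) and
Lemma~\ref{lem:d} give
\[
 \rho\leq\eul^{-\Omega(D^2)}+\sum_{u=0}^t\beta^u\eul^{-g_uD+o(D)}
 \leq\sum_{u=0}^t\eul^{-(1-\eta)(uh+g_u)D+o(D)}
 \leq\eul^{-(1-\eta)gD+o(D)},
\]
which implies \eqref{eq:rho}.
\end{proof}

From here on $D$ is fixed again. Call a layer \emph{spoiled} for $x$ if, in that
layer, $x$ shares its block with an item of $\Mis\setminus\{x\}$. W.h.p.\ only $o(B)$
items are misclassified, so we expect few spoiled layers. The set $\Mis$ depends on
the layers, but the margin in the definition of $E$ lets us remove this dependence.

\begin{lemma}[Spoiled layers]\label{lem:spoiled}
W.h.p., for every item, fewer than $\eta R$ layers are spoiled.
\end{lemma}

\begin{proof}
As $B=\Theta(k)$, Proposition~\ref{prop:approx} and Markov's inequality yield
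$\gamma=o(1)$ such that $|E|\leq\gamma B$ w.h.p. Fix an item $x$ and a set $J$ of
$\lfloor\eta R\rfloor$ layers. Let $v^J_y$ be the number of layers outside $J$ that
reject $y$, and put
\[
 E_J=\{y\in V_1:v^J_y>\eta R\}\cup\{y\in V_0:v^J_y\leq2\eta R\}.
\]
Since $v_y-\eta R\leq v^J_y\leq v_y$, we have $\Mis\subseteq E_J\subseteq E$.

The set $E_J$ is independent of the layers in $J$. Given $E_J$, the probability
that $x$ shares its block with an item of $E_J\setminus\{x\}$ in every layer of $J$
is therefore at most $(|E_J|/B)^{|J|}$. Consequently,
\[
 \pr\bigl(|E|\leq\gamma B\text{ and all layers in $J$ are spoiled for }x\bigr)
 \leq\gamma^{\lfloor\eta R\rfloor}.
\]
The sum over $x$ and $J$ is at most $n2^R\gamma^{\lfloor\eta R\rfloor}$. This tends
to zero, because $R=\Theta(\log n)$ and $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clean}]
Assume the conclusions of Lemmas~\ref{lem:pivotal} and~\ref{lem:spoiled}. In a
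layer that is not spoiled for $x$, the sets $A\setminus\{x\}$ and
$V_1\setminus\{x\}$ agree on every test containing $x$. Such a layer needs $x$ if
and only if $x$ is defective and has a pivotal test in it. Thus a non-defective
item is needed by fewer than $\eta R$ layers, and a defective item by more than
$2\eta R$ layers. Phase~3 classifies both correctly.
\end{proof}

\appendix

\section{Probabilistic Toolbox}\label{app:tools}

Let $X\sim\Bin(r,q)$ have mean $\mu>0$. The Chernoff bound
\cite[Corollary~2.3]{JLR} states that
\begin{equation}\label{eq:chernoff}
 \pr(|X-\mu|\geq s)\leq2\exp\bigl(-s^2/(3\mu)\bigr)\qquad(0\leq s\leq\mu).
\end{equation}
A union bound over the sets of $\lceil s\rceil$ trials gives
\begin{equation}\label{eq:union}
 \pr(X\geq s)\leq2^rq^s\qquad(s\geq0).
\end{equation}
By Stirling's inequality, for all $d>0$ and integers $i\geq1$,
\begin{equation}\label{eq:stirling}
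 P_i(d)\leq P_i(i)\leq(2\pi i)^{-1/2}.
\end{equation}
Finally, the unique $d'$ with $\pr(\Po(d')\leq t-1)=1/2$ is the median of the gamma
distribution with shape $t$ and scale $1$. By \cite{Choi}, it satisfies
\begin{equation}\label{eq:median}
 t-1/3<d'<t.
\end{equation}

\section{Proof of Lemma \ref{lem:d}}\label{app:d}

First let $t=1$ and put $q=\eul^{-d}$. Then $h=H(q)$ and $g=\log q\,\log(1-q)$. The
derivative of $g$ in $q$ is $\psi(1-q)-\psi(q)$, where
$\psi(q)=-\log(1-q)/q=\sum_{i\geq0}q^i/(i+1)$ is increasing. So both $h$ and $g$
are largest at $q=1/2$, and there $g=\log^22<\log2=h$, as required.

Now let $t\geq2$ and write $P=P_{t-1}(d)$. Then $P\leq1/\eul$, by
\eqref{eq:stirling} and $P_1(1)=1/\eul$. We begin by locating the minimiser (see
also \cite{HMR}). We have
\[
 g'(d)=-\log(1-P)-(d-t+1)\frac P{1-P},\qquad P\leq-\log(1-P)\leq\frac P{1-P},
\]
so $g'(d)$ lies between $(t-P-d)P/(1-P)$ and $(t-d)P/(1-P)$. Thus $g$ increases to
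the left of the interval $I=[t-1/\eul,\,t]$ and decreases to its right. The same
holds for $h$, which increases up to $d'$ and decreases afterwards, because
$d'\in I$ by \eqref{eq:median}. The infimum in \eqref{eq:msc} is therefore attained
at some $d\in I$.

The derivative of $\pr(\Po(d)\leq t-1)$ is $-P$, and $|d-d'|\leq1/\eul$. So this
probability is within $\eul^{-2}<1/6$ of $1/2$, and
\begin{equation}\label{eq:h}
 h(d)\geq H(1/3)>0.636 .
\end{equation}
For $1\leq u\leq t$, the bound $d\leq t$ gives
\[
 1-\frac{P_{t-1-u}(d)}P=1-\prod_{i=1}^u\frac{t-i}d
 \leq1-\prod_{i=1}^u\Bigl(1-\frac it\Bigr)
 \leq\min\Bigl\{1,\frac{u^2}t\Bigr\}\leq\frac u{\sqrt t}.
\]
Also $dP=tP_t(d)\leq\sqrt{t/(2\pi)}$ by \eqref{eq:stirling}. Using
$\log(1+z)\leq z$, we conclude that
\[
 g(d)-g_u(d)=d\log\Bigl(1+\frac{P-P_{t-1-u}(d)}{1-P}\Bigr)
 \leq\frac{dP}{1-P}\cdot\frac u{\sqrt t}
 \leq\frac u{\sqrt{2\pi}\,(1-1/\eul)}<0.632\,u .
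\]
Together with \eqref{eq:h}, this proves the lemma. \qed

\end{document}
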